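\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\St}{\mathcal{S}}

\begin{document}
\title{Families of matrices avoiding one conjugacy class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n$ exceed an absolute constant, let $q$ be any prime power, and let $C$ be a conjugacy class of $G=\SL_n(q)$ whose elements have centralizers of order at most $q^{\delta n^2}$, where $\delta>0$ is absolute. Let $Z$ be the set of eigenvalues of $C$ in $\F_q$. We prove that if $1\notin Z$, and $\A\subset G$ has no quotient $x^{-1}y$ in $C$, then
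\[|\A|\le \alpha(Z)\,\frac{|G|}{q^n-1},\]
where $\alpha(Z)$ is the largest size of a subset of $\F_q^{\times}$ with no ratio in $Z$. This is best possible, and we find all the extremal families. We also prove a stability theorem and an exact theorem for two families. It follows that if the geometric mean of $|\A|$ and $|\B|$ exceeds the order of the stabilizer of a line, then every characteristic polynomial occurring in $G$ occurs in $\A\B$.
\end{abstract}

\section{Introduction}

A subset $\A$ of a permutation group is {\em intersecting} if $x^{-1}y$ has a fixed point for all $x,y\in\A$. Meagher, Spiga and Tiep \cite{mst} proved an Erd\H{o}s--Ko--Rado theorem for every finite 2-transitive group: no intersecting family is larger than a point stabilizer. For $\PGL_n(q)$ acting on projective space, Spiga \cite{spiga} showed that the extremal families are the cosets of the stabilizers of points and of hyperplanes.

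For the action of $\GL_n(q)$ on vectors, intersection theorems were obtained by Ernst and Schmidt \cite{es} and by Ellis, Kindler and Lifshitz \cite{ekl}. The latter authors need only forbid one value of $\dim\ker(x-y)$, and Kelman, Lindzey and Sheinfeld \cite{kls} have recently taken this problem further.

All of these conditions exclude many conjugacy classes from $\A^{-1}\A$. The weakest conjugation-invariant condition excludes a single class $C$, and one is then asking for the independence number of the Cayley graph generated by $C\cup C^{-1}$. Questions of this kind for the symmetric group were studied by Ku, Lau and Wong \cite{klw}.

For matrix groups, the question belongs to a problem of Bardestani and Mallahi-Karai \cite{bm}. They considered Cayley graphs of a Chevalley group of rank $r$ over $\F_q$, generated by a subvariety of codimension $m$, and proved a lower bound of order $q^{(r-m)/2}$ on the chromatic number. They asked how sharp this is, and what happens when $m\ge r$. Every conjugacy class has $m\ge r$.

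In this paper, we determine the independence number exactly for the large conjugacy classes of $\SL_n(q)$ which do not have $1$ as an eigenvalue. Throughout, we write
\[V=\F_q^n,\qquad G=\SL_n(q),\qquad M=q^n-1,\qquad N=\frac{q^n-1}{q-1}.\]
A {\em line} is a one-dimensional subspace of $V$. The letters $\delta>0$ and $n_0$ denote absolute constants, which are chosen in Lemma \ref{lem:chars}. There is no restriction on the prime power $q$.

\begin{definition}
A conjugacy class of $G$ is {\em large} if its elements have centralizers of order at most $q^{\delta n^2}$.
\end{definition}

A matrix is {\em regular} if its minimal and characteristic polynomials coincide. Its centralizer consists of polynomials in the matrix, so has order less than $q^n$. We will have $n_0\ge1/\delta$, so regular classes are large when $n\ge n_0$. Companion matrices show that every characteristic polynomial occurring in $G$ belongs to a regular class.

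For $X\subset G$, we say that a pair $(\A,\B)$ of subsets of $G$ {\em avoids} $X$ if $x^{-1}y\notin X$ for all $x\in\A$ and $y\in\B$. We say that $\A$ avoids $X$ if $(\A,\A)$ does. Let $Z=Z(X)$ be the set of elements of $\F_q$ which are eigenvalues of at least one member of $X$.

Here is a construction. For non-zero $v,w\in V$ and $D\subset\F_q^\times$, let
\[\St(v,w,D)=\{x\in G:\ xv=\lambda w\textrm{ for some }\lambda\in D\}.\]
Call a pair $(D,D')$ of subsets of $\F_q^\times$ {\em $Z$-free} if $\lambda'/\lambda\notin Z$ for all $\lambda\in D$ and $\lambda'\in D'$, and call $D$ $Z$-free if $(D,D)$ is. If $xv=\lambda w$ and $yv=\lambda'w$, then $\lambda'/\lambda$ is an eigenvalue of $x^{-1}y$. Hence $(\St(v,w,D),\St(v,w,D'))$ avoids $X$ whenever $(D,D')$ is $Z$-free. The same is true after transposing all the matrices in both families. We write $\A^{\top}=\{x^{\top}:x\in\A\}$, and
\begin{align*}
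\alpha(Z)&=\max\{|D|:\ D\textrm{ is $Z$-free}\},\\
\beta(Z)&=\max\{|D||D'|:\ (D,D')\textrm{ is $Z$-free}\}.
\end{align*}

Our main theorem says that this construction is optimal, and is the only optimal one. The set $X$ may be a single class.

\begin{theorem}\label{thm:main}
Let $n\ge n_0$, let $X$ be a non-empty union of large conjugacy classes of $G$, and suppose that $1\notin Z=Z(X)$. If $\A\subset G$ avoids $X$, then
\[|\A|\le\alpha(Z)\,|G|/M.\]
Equality holds if and only if $\A$ or $\A^\top$ is of the form $\St(v,w,D)$, where $D$ is a $Z$-free set of size $\alpha(Z)$.
\end{theorem}

For two families, the eigenvalue $1$ may be allowed.

\begin{theorem}\label{thm:cross}
Let $n\ge n_0$, let $X$ be a non-empty union of large conjugacy classes of $G$, let $Z=Z(X)$, and suppose that $(\A,\B)$ avoids $X$. If $Z\ne\F_q^\times$, then
\[|\A||\B|\le\beta(Z)\,(|G|/M)^2.\]
Equality holds if and only if $(\A,\B)$ or $(\A^\top,\B^\top)$ is of the form $(\St(v,w,D),\St(v,w,D'))$, where $(D,D')$ is $Z$-free and $|D||D'|=\beta(Z)$. If $Z=\F_q^\times$, then $|\A||\B|<(|G|/M)^2$.
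\end{theorem}

This gives the exact threshold for a product set to contain every characteristic polynomial.

\begin{corollary}\label{cor:product}
Let $n\ge n_0$. If $\A,\B\subset G$ satisfy $|\A||\B|>(|G|/N)^2$, then $\A\B$ meets every large conjugacy class. In particular, every monic polynomial of degree $n$ over $\F_q$ with constant term $(-1)^n$ is the characteristic polynomial of a member of $\A\B$.
\end{corollary}

The stabilizer of a line has order $|G|/N$ and contains no matrix with irreducible characteristic polynomial, so the threshold cannot be lowered. For comparison, Gowers' inequality \cite{gowers} shows that $\A\B$ meets $C$ when $|\A||\B||C|>|G|^3/(N-1)$. This condition never holds for a class with irreducible characteristic polynomial, since such a class has size $|G|/N$. A qualitative theorem on characteristic polynomials in difference sets of integer matrices was proved by Bj\"orklund and Fish \cite{bf}.

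Our proofs use the known lower bound on the degrees of the characters of $G$ \cite{tz,gt}, and the character estimates of Guralnick, Larsen and Tiep \cite{glt}. For regular classes the latter are not needed, and all our results hold for $n\ge410$.

When $Z=\emptyset$, the inequality in Theorem \ref{thm:main} follows from these estimates by Hoffman's ratio bound, in the manner of \cite{mst}. In general the ratio bound is not even asymptotically sharp. For example, if $q$ is odd and $X$ is a regular class with $Z=\{-1\}$, it gives $|G|/(N+1)$, whereas the answer is $|G|/(2N)$.

We therefore prove a stability theorem first. A fourth-moment estimate finds a coset of a vector stabilizer, or the transpose of one, on which the family is fairly dense. This estimate is a degree-one version of the hypercontractive inequality of Ellis, Kindler and Lifshitz \cite{bonami}, which was carried over to $\SL_n(q)$ by Evra, Kindler and Lifshitz \cite{evra}; we prove the form we need directly. We then use a two-family eigenvalue bound to pass from one dense coset to approximate containment, a technique developed for permutations by Ellis \cite{ellis1,ellis2}. Our two-family bound is proportional to the number of elements missing from the coset, which is what makes the final result exact.

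Two cases are left open. We do not determine the largest single family when $1\in Z$, and we say nothing about the subvarieties in \cite{bm} which are not conjugation-invariant. Some lower bound on the size of the class is necessary: if $n$ is even and $q$ is odd, then half of $G$ can avoid the class $\{-I\}$.

\section{Notation, background and tools}

For non-zero $v,w\in V$, we call $\St(v,w)=\{x\in G:xv=w\}$ a {\em star}. Every star has $|G|/M$ elements. For $\A\subset G$, we write
\[\mu(\A)=|\A|/|G|,\qquad s(\A)=M\mu(\A),\]
so that a star has $s=1$. We put
\[Q=q^{n/40}.\]
We always assume that $n\ge410$, so that
\begin{equation}\label{eq:Q}
Q\ge36q^5\qquad\textrm{and}\qquad Q\ge n.
\end{equation}

The problem has two symmetries. Suppose that $X$ is a union of classes and that $(\A,\B)$ avoids $X$. Then $(\B,\A)$ avoids $X^{-1}$, and $Z(X^{-1})=Z(X)^{-1}$. Also $(\A^\top,\B^\top)$ avoids $X^\top$, because $(x^\top)^{-1}y^\top=(yx^{-1})^\top$ and $yx^{-1}$ is conjugate to $x^{-1}y$; here $Z(X^\top)=Z(X)$. Both operations take large classes to large classes, and regular classes to regular classes.

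\subsection*{Background on Fourier analysis in finite groups}

For a function $f$ on a finite group $H$, let $\E f$ be its mean, and let $\|f\|^2=\E|f|^2$. For each irreducible character $\chi$, fix a unitary representation $R_\chi$ affording it, and put $\widehat f(\chi)=\E_{x}f(x)R_\chi(x)$. For matrices we use the Hilbert--Schmidt inner product and norm. Plancherel's identity states that
\begin{equation}\label{eq:planch}
\E f\overline h=\sum_\chi\chi(1)\,\langle\widehat f(\chi),\widehat h(\chi)\rangle.
\end{equation}
In particular, $\|\widehat f(\chi)\|^2\le\|f\|^2/\chi(1)$.

\subsection*{Background on the characters of $\SL_n(q)$}

The following description is valid for all $n\ge3$. Consider the permutation representation of $G$ on $V\setminus\{0\}$. For each character $\omega$ of $\F_q^\times$, the functions satisfying $f(\lambda v)=\omega(\lambda)f(v)$ form a subrepresentation of dimension $N$. Let $\pi(c)$ be the number of lines fixed by $c$. The character of this subrepresentation at $c$ is a sum of $\pi(c)$ roots of unity. For trivial $\omega$ it is $\pi$ itself, which splits as $1+(\pi-1)$.

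We have found $q$ non-zero summands, and $G$ has exactly $q$ orbits on ordered pairs of non-zero vectors. Hence the summands are irreducible and pairwise non-isomorphic. The $q-1$ non-trivial ones afford the {\em Weil characters}. Their degrees are $N-1$ and $N$, and lie between $q^{n-1}$ and $q^n$.

All other non-trivial characters have much greater degree. We need only the following weak form of this fact.

\begin{theorem}[Tiep--Zalesskii \cite{tz}; see also Guralnick--Tiep \cite{gt}]\label{thm:gap}
If $n\ge7$, then every irreducible complex character of $\SL_n(q)$ of degree less than $q^{2n-5}$ is trivial or a Weil character.
\end{theorem}

The next statement is a special case of the main character bound in \cite{glt}.

\begin{theorem}[Guralnick--Larsen--Tiep \cite{glt}]\label{thm:glt}
For each $\epsilon>0$ there exist $\delta>0$ and $K$ with the following property. If $n\ge K$, if $q$ is a prime power, and if $c\in\SL_n(q)$ has centralizer of order at most $q^{\delta n^2}$, then $|\chi(c)|\le K\chi(1)^\epsilon$ for every irreducible character $\chi$ of $\SL_n(q)$.
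\end{theorem}

\subsection*{Preliminary results}

We use the largeness of a class only through the following lemma.

\begin{lemma}\label{lem:chars}
There are absolute constants $\delta>0$ and $n_0\ge\max(410,1/\delta)$ with the following property. Suppose that $n\ge n_0$ and $c$ lies in a large class, or that $n\ge410$ and $c\in G$ is regular. Then
\begin{enumerate}
\item $|\chi(c)|\le Q$ for every Weil character $\chi$;
\item $|\chi(c)|\le Qq^{-3n/2}\chi(1)$ for every other non-trivial irreducible character $\chi$;
\item $\pi(c)\le N/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta$ and $K$ from Theorem \ref{thm:glt} with $\epsilon=1/50$, and let $c$ lie in a large class. A Weil character satisfies $|\chi(c)|\le Kq^{n/50}$. By Theorem \ref{thm:gap}, any other non-trivial irreducible character satisfies
\[|\chi(c)|/\chi(1)\le Kq^{-49(2n-5)/50}.\]
These give the first two assertions once $n$ exceeds an absolute constant.

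Now let $c$ be regular. Its eigenspaces are lines, so $\pi(c)\le n\le Q$, which gives the first assertion. By column orthogonality, $|\chi(c)|^2$ is at most the order of the centralizer of $c$, so $|\chi(c)|\le q^{n/2}$. Together with Theorem \ref{thm:gap} and \eqref{eq:Q}, this gives the second.

In both cases, the first assertion applied to $\pi-1$ yields $\pi(c)\le Q+1\le N/2$.
\end{proof}

From now on, $X$ is a non-empty union of classes covered by Lemma \ref{lem:chars}, and $Z=Z(X)$.

For $f:G\to\mathbb{R}$, define
\[W(f)=\sum_{\chi\textrm{ Weil}}\|\widehat f(\chi)\|^2.\]
By \eqref{eq:planch},
\begin{equation}\label{eq:Wtrivial}
W(f)\le q^{1-n}\|f\|^2.
\end{equation}
Let $\Pi(x)$ be the permutation matrix of $x$ on $V\setminus\{0\}$. The decomposition above shows that
\begin{equation}\label{eq:Wperm}
(\E f)^2+W(f)=\|\E_xf(x)\Pi(x)\|^2=\sum_{v,w\ne0}\big(\E f1_{\St(v,w)}\big)^2.
\end{equation}
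For non-empty $\A\subset G$, we put $\rho(\A)=W(1_\A)/\mu(\A)^2$. Then \eqref{eq:Wtrivial} and \eqref{eq:Wperm} give
\begin{equation}\label{eq:rho}
\rho(\A)\le\frac{q}{s(\A)},\qquad
\rho(\A)=\sum_{v,w\ne0}\Pr_{x\in\A}[xv=w]^2-1.
\end{equation}

\section{An approximate result}

In this section we show that if two fairly large families avoid $X$, then the Weil characters make a substantial contribution to each of them.

For a conjugacy class $C$ and functions $f,h:G\to\mathbb{R}$, let
\[e_C(f,h)=\E_{x\in G}\,\E_{c\in C}\,f(x)h(xc).\]
Thus $(\A,\B)$ avoids $C$ if and only if $e_C(1_\A,1_\B)=0$.

\begin{lemma}\label{lem:mixing}
For every class $C\subset X$ and all $f,h:G\to\mathbb{R}$,
\[|e_C(f,h)-\E f\,\E h|\le Q\sqrt{W(f)W(h)}+Qq^{-3n/2}\|f\|\|h\|.\]
\end{lemma}

\begin{proof}
Write $\chi(C)$ for the value of $\chi$ on $C$. By Schur's lemma, the function $x\mapsto\E_{c\in C}h(xc)$ has Fourier transform $\widehat h(\chi)\overline{\chi(C)}/\chi(1)$. Hence \eqref{eq:planch} gives
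\[e_C(f,h)=\sum_\chi\chi(C)\,\langle\widehat f(\chi),\widehat h(\chi)\rangle.\]
The trivial character contributes $\E f\,\E h$. By Lemma \ref{lem:chars} and the Cauchy--Schwarz inequality, the Weil characters contribute at most $Q\sqrt{W(f)W(h)}$ in absolute value. The remaining characters contribute at most
\[Qq^{-3n/2}\sum_\chi\chi(1)\|\widehat f(\chi)\|\|\widehat h(\chi)\|\le Qq^{-3n/2}\|f\|\|h\|.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:approx}
Suppose that $(\A,\B)$ avoids $X$, and that $s(\A)s(\B)\ge Q^{-2}$. Then
\[\rho(\B)\ge s(\A)/Q^3.\]
In particular, $s(\A)s(\B)\le Q^4$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:mixing} to $1_\A$ and $1_\B$, and divide by $\mu(\A)\mu(\B)$. This gives
\[1\le Q\sqrt{\rho(\A)\rho(\B)}+\frac{Qq^{-3n/2}M}{\sqrt{s(\A)s(\B)}}.\]
The last term is at most $Q^2q^{-n/2}=Q^{-18}\le1/2$. So $\rho(\A)\rho(\B)\ge1/(4Q^2)$, and by \eqref{eq:rho},
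\[\frac{q}{s(\B)}\ge\rho(\B)\ge\frac{s(\A)}{4qQ^2}\ge\frac{s(\A)}{Q^3}.\qedhere\]
\end{proof}

\section{A stability result}

We now prove that any pair satisfying the hypotheses of Proposition \ref{prop:approx} lies almost entirely inside one of the pairs constructed in the Introduction.

\begin{theorem}\label{thm:stability}
Suppose that $(\A,\B)$ avoids $X$, and that $s(\A)s(\B)\ge Q^{-2}$. Then $s(\A),s(\B)\ge Q^{-8}$. Moreover, after transposing $\A$, $\B$ and $X$ if necessary, there exist non-zero $v,w\in V$ such that the sets
\begin{align*}
D&=\{\lambda\in\F_q^\times:\ s(\A\cap\St(v,\lambda w))\ge Q^{-15}\},\\
D'&=\{\lambda\in\F_q^\times:\ s(\B\cap\St(v,\lambda w))\ge Q^{-15}\}
\end{align*}
are non-empty, form a $Z$-free pair, and satisfy
\[s(\A\setminus\St(v,w,D))\le Q^{-14},\qquad s(\B\setminus\St(v,w,D'))\le Q^{-14}.\]
\end{theorem}

The proof rests on two lemmas. The first finds a dense star. For non-empty $\A\subset G$, let $\theta(\A)$ be the largest proportion of $\A$ which lies in a single star or in the transpose of a single star.

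\begin{lemma}\label{lem:star}
Every non-empty $\A\subset G$ satisfies
\[s(\A)\rho(\A)^3\le8q^{5-n}\rho(\A)+16q^4\theta(\A).\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(\A)$ and $\theta=\theta(\A)$. We may assume that $\rho>0$. We work in the additive group of all $n\times n$ matrices over $\F_q$. Fix a non-trivial additive character $\psi$ of $\F_q$. For each matrix $R$ of rank one, put
\[a_R=\E_{x\in\A}\,\psi(\tr(Rx)),\]
and let $\sigma=\sum_R|a_R|^2$. For a line $\ell$, let $\sigma_\ell$ be the part of this sum over matrices with column space $\ell$, and let $\sigma'_\ell$ be the part over matrices with row space $\ell$. Then $\sum_\ell\sigma_\ell=\sum_\ell\sigma'_\ell=\sigma$.

The matrices with column space $\langle v\rangle$ are the $M$ matrices $vu^\top$ with $u\ne0$, and $\tr(vu^\top x)=u^\top xv$. By Parseval's identity on $V$,
\begin{equation}\label{eq:sigmal}
\sigma_{\langle v\rangle}=q^n\sum_{w\ne0}\Pr_{x\in\A}[xv=w]^2-1\le q^n\theta.
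\end{equation}
In the same way, $\sigma'_\ell\le q^n\theta$ for every $\ell$. Summing the equality in \eqref{eq:sigmal} over $v\ne0$ and using \eqref{eq:rho}, we obtain
\begin{equation}\label{eq:sigmarho}
\rho=\frac{(q-1)\sigma+M}{q^n}-1\le q^{1-n}\sigma.
\end{equation}

Consider the function
\[L(x)=\sum_R\overline{a_R}\,\psi(\tr(Rx))\]
on the space of all matrices. Its average over $\A$ is $\sigma$. Since
\[\frac{|G|}{q^{n^2}}=\frac1{q-1}\prod_{i=1}^n(1-q^{-i})\ge\frac1{4q},\]
the family $\A$ has density at least $\tfrac14s(\A)q^{-n-1}$ in this space. By convexity,
\begin{equation}\label{eq:lower4}
\E|L|^4\ge\tfrac14s(\A)q^{-n-1}\sigma^4.
\end{equation}

For an upper bound, Parseval's identity applied to $L^2$ gives
\[\E|L|^4\le\sum_Tb(T)^2,\qquad\textrm{where }b(T)=\sum_{R+R'=T}|a_R||a_{R'}|.\]
Here $R$ and $R'$ have rank one, so $T$ has rank at most two. We treat the three ranks separately.

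If $T=0$, then $b(T)\le\sigma$ by Cauchy--Schwarz.

If $T$ has rank two, then the column spaces of $R$ and $R'$ are distinct lines in the column space of $T$. Together with $T$, these two lines determine $R$ and $R'$. So $b(T)$ has at most $q(q+1)$ terms, and by Cauchy--Schwarz, the matrices $T$ of rank two contribute at most $q(q+1)\sigma^2$ in total.

If $T$ has rank one, then $R$ and $R'$ have the same column space or the same row space, and they share it with $T$. If $T$ has column space $\ell$ and row space $\ell'$, it follows that $b(T)\le\sigma_\ell+\sigma'_{\ell'}$. These matrices therefore contribute at most
\[2M\sum_\ell\big(\sigma_\ell^2+(\sigma'_\ell)^2\big)\le4q^{2n}\theta\sigma.\]

As $q^2+q+1\le2q^2$, comparison with \eqref{eq:lower4} gives
\[\tfrac14s(\A)q^{-n-1}\sigma^4\le2q^2\sigma^2+4q^{2n}\theta\sigma.\]
Dividing by $\sigma^4$ and using \eqref{eq:sigmarho}, we get
\[s(\A)\le\frac{8q^{5-n}}{\rho^2}+\frac{16q^4\theta}{\rho^3},\]
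as required.
\end{proof}

The second lemma shows how a dense star in one family restricts the other. We say that $y\in G$ {\em clashes} with the pair $(v,w)$ if $yv\notin\langle w\rangle$, or if $yv=zw$ for some $z\in Z$.

\begin{lemma}\label{lem:clash}
Suppose that $(\A,\B)$ avoids $X$, and that $p=s(\A\cap\St(v,w))>0$. Then
\[s\big(\{y\in\B:\ y\textrm{ clashes with }(v,w)\}\big)\le Q^{-36}\,\frac{1-p}{p}.\]
\end{lemma}

\begin{proof}
Write $\St=\St(v,w)$, and let
\[f=p1_{\St}-1_{\A\cap\St}.\]
Then $\E f=0$ and $\|f\|^2=p(1-p)/M$. We first show that
\begin{equation}\label{eq:Wsmall}
W(f)\le2q^{3-n}\,\frac{p(1-p)}{M^2}.
\end{equation}

Let $H$ be the stabilizer of $v$, and write $\St=x_0H$. The function $g(h)=f(x_0h)$ on $H$ has mean zero and squared norm $p(1-p)$. By \eqref{eq:Wperm},
\[W(f)=M^{-2}\,\|\E_{h\in H}\,g(h)\Pi(h)\|^2.\]
The Fourier transform on $V$ identifies the permutation representations of $H$ on $V$ and on its dual $V^*$. The set $V^*$ is the union of the $H$-invariant sets $\{\phi:\phi(v)=t\}$ for $t\in\F_q$. For $t=0$, this set is the dual of $V/\langle v\rangle$, on which $H$ induces $\SL_{n-1}(q)$. It contributes $q-1$ non-trivial irreducible constituents, each of degree at least $q^{n-2}$. For $t\ne0$, it is an affine space on which $H$ induces the special affine group. This action is 2-transitive, so it contributes one non-trivial irreducible constituent, of degree $q^{n-1}-1$.

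Thus the restriction of $\Pi$ to $H$ has $2(q-1)$ non-trivial irreducible constituents, counted with multiplicity, all of degree at least $q^{n-2}$. Each satisfies $\|\widehat g(\chi)\|^2\le q^{2-n}p(1-p)$, and the trivial constituents contribute nothing. This proves \eqref{eq:Wsmall}.

Now divide the clashing members of $\B$ into at most $q$ parts: one part with $yv\notin\langle w\rangle$, and one part with $yv=zw$ for each $z\in Z$. Let $\B_0$ be one of the parts. Choose a class $C\subset X$, arbitrarily for the first part, and having the eigenvalue $z$ for the part indexed by $z$. Substituting $y=xc$, we have
\[e_C(1_\St,1_{\B_0})=\E_{y\in G}\Big(1_{\B_0}(y)\Pr_{c\in C}[cy^{-1}w=v]\Big).\]

If $yv\notin\langle w\rangle$, then $u=y^{-1}w$ is linearly independent of $v$. Since $C$ is conjugation-invariant and $G$ is transitive on linearly independent pairs of vectors, Lemma \ref{lem:chars} gives
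\[\Pr_{c\in C}[cu=v]=\frac{1-\pi(C)/N}{q^n-q}\ge\frac1{2M}.\]
If $yv=zw$, then the probability in question is $\Pr_{c\in C}[cv=zv]$, which is at least $1/N$ because $G$ is transitive on lines. In either case,
\[e_C(1_\St,1_{\B_0})\ge\frac{\mu(\B_0)}{2M}.\]

On the other hand, $e_C(1_{\A\cap\St},1_{\B_0})=0$. Using Lemma \ref{lem:mixing}, together with \eqref{eq:Wtrivial} for $1_{\B_0}$ and \eqref{eq:Wsmall} for $f$, we obtain
\begin{align*}
\frac{p\,\mu(\B_0)}{2M}\le e_C(f,1_{\B_0})
&\le Q\sqrt{\frac{p(1-p)\mu(\B_0)}{M}}\left(\sqrt{\frac{2q^{4-2n}}{M}}+q^{-3n/2}\right)\\
&\le3Qq^{2-3n/2}\sqrt{\frac{p(1-p)\mu(\B_0)}{M}},
\end{align*}
where the last step uses $M\ge q^n/2$. Squaring and rearranging,
\[s(\B_0)\le36q^4Q^2M^2q^{-3n}\,\frac{1-p}{p}\le Q^{-37}\,\frac{1-p}p.\]
There are at most $q\le Q$ parts, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
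Write $a=s(\A)$ and $b=s(\B)$. The statement is unchanged if we exchange the families and replace $X$ by $X^{-1}$, so we may assume that $a\ge b$. Then $a\ge Q^{-1}$.

Let $\rho=\rho(\B)$. By Proposition \ref{prop:approx}, we have $\rho\ge aQ^{-3}$, so
\[b\rho^2\ge(ab)\,a\,Q^{-6}\ge Q^{-9}\ge16q^{5-n}.\]
Hence, when Lemma \ref{lem:star} is applied to $\B$, the first term on the right is at most half of the left-hand side. Therefore
\[32q^4\theta(\B)\ge b\rho^3\ge(ab)\,a^2Q^{-9}\ge a^2Q^{-11},\]
and so $\theta(\B)\ge a^2Q^{-12}$.

Since $\theta(\B)\le1$, it follows that $a\le Q^6$, and hence $a\ge b\ge Q^{-8}$. It also follows that
\[b\,\theta(\B)\ge(ab)\,a\,Q^{-12}\ge Q^{-15}.\]
After transposing if necessary, we can therefore choose $v,w$ with $s(\B\cap\St(v,w))\ge Q^{-15}$. Define $D$ and $D'$ as in the statement; then $1\in D'$.

Apply Lemma \ref{lem:clash} to the pair $(\B,\A)$, which avoids $X^{-1}$. This gives
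\[s(\{x\in\A:\ xv\notin\langle w\rangle\})\le Q^{-21}.\]
The rest of $\A$ is divided among the $q-1$ stars $\St(v,\lambda w)$. Since $a-Q^{-21}>qQ^{-15}$, the set $D$ is non-empty. Applying Lemma \ref{lem:clash} to $(\A,\B)$ and a star $\St(v,\lambda w)$ with $\lambda\in D$, we get
\[s(\{y\in\B:\ yv\notin\langle w\rangle\})\le Q^{-21}.\]

If $\lambda\in D$ and $\lambda'/\lambda\in Z$, then every member of $\St(v,\lambda'w)$ clashes with $(v,\lambda w)$. The same lemma gives $s(\B\cap\St(v,\lambda'w))\le Q^{-21}$, so $\lambda'\notin D'$. Thus $(D,D')$ is $Z$-free.

Finally,
\[s(\A\setminus\St(v,w,D))\le Q^{-21}+(q-2)Q^{-15}\le Q^{-14},\]
and the same estimate holds for $\B$ and $D'$.
\end{proof}

When $\A=\B$, the two sets $D$ and $D'$ coincide. A non-empty $Z$-free set exists only if $1\notin Z$, so we have the following bound in the case excluded from Theorem \ref{thm:main}.

\begin{corollary}
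If $1\in Z$ and $\A$ avoids $X$, then $|\A|<q^{-n/40}|G|/M$.
\end{corollary}

\section{The exact results}

It remains to remove the exceptional elements in Theorem \ref{thm:stability}. By Lemma \ref{lem:clash}, they can be present only if a much greater number of elements is missing from the stars.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The families in the statement avoid $X$ and attain the bound. Suppose that $\A$ avoids $X$ and that $s(\A)\ge\alpha(Z)$. We must show that $\A$ is one of them.

As $1\notin Z$, we have $\alpha(Z)\ge1$, so Theorem \ref{thm:stability} applies to $(\A,\A)$. Transpose if necessary, and take $v$, $w$ and $D=D'$ from that theorem. Since $\alpha(Z)\le s(\A)\le|D|+Q^{-14}$, we have $|D|=\alpha(Z)$. Put
\[p_\lambda=s(\A\cap\St(v,\lambda w)),\qquad
\Delta=\sum_{\lambda\in D}(1-p_\lambda),\qquad
r=s(\A\setminus\St(v,w,D)).\]
Then $s(\A)=|D|-\Delta+r$, so $r\ge\Delta$.

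Let $y\in\A\setminus\St(v,w,D)$. Either $yv\notin\langle w\rangle$, or $yv=\lambda'w$ with $\lambda'\notin D$. In the second case $D\cup\{\lambda'\}$ is not $Z$-free, so $\lambda'/\lambda\in Z\cup Z^{-1}$ for some $\lambda\in D$. In both cases, $y$ clashes with $(v,\lambda w)$ for some $\lambda\in D$, with respect to $X$ or to $X^{-1}$.

The family $\A$ avoids both $X$ and $X^{-1}$, and $p_\lambda\ge Q^{-15}$ for $\lambda\in D$. So Lemma \ref{lem:clash} gives
\[r\le2Q^{-36}\sum_{\lambda\in D}\frac{1-p_\lambda}{p_\lambda}\le2Q^{-21}\Delta.\]
Together with $r\ge\Delta$, this forces $r=\Delta=0$. Hence $\A=\St(v,w,D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
If $Z=\F_q^\times$, then no pair of non-empty sets is $Z$-free, and Theorem \ref{thm:stability} gives $s(\A)s(\B)<Q^{-2}<1$.

Now let $Z\ne\F_q^\times$, so that $\beta(Z)\ge1$. The pairs in the statement avoid $X$ and attain the bound. Suppose that $s(\A)s(\B)\ge\beta(Z)$. Transpose if necessary, and take $v,w,D,D'$ from Theorem \ref{thm:stability}. Then
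\[\beta(Z)\le(|D|+Q^{-14})(|D'|+Q^{-14})<|D||D'|+1,\]
so $|D||D'|=\beta(Z)$. Define
\begin{align*}
\Delta&=s(\St(v,w,D)\setminus\A),& r&=s(\A\setminus\St(v,w,D)),\\
\Delta'&=s(\St(v,w,D')\setminus\B),& r'&=s(\B\setminus\St(v,w,D')).
\end{align*}

Neither $D$ nor $D'$ can be enlarged while keeping the pair $Z$-free. So every member of $\B\setminus\St(v,w,D')$ clashes with $(v,\lambda w)$ for some $\lambda\in D$. Summing Lemma \ref{lem:clash} over $\lambda\in D$ gives $r'\le Q^{-21}\Delta$. The same argument for $(\B,\A)$ and $X^{-1}$ gives $r\le Q^{-21}\Delta'$. By the inequality of arithmetic and geometric means,
\begin{align*}
2\le\frac{s(\A)}{|D|}+\frac{s(\B)}{|D'|}
&=2+\frac{r-\Delta}{|D|}+\frac{r'-\Delta'}{|D'|}\\
&\le2-\left(\frac1q-Q^{-21}\right)(\Delta+\Delta').
\end{align*}
Therefore $\Delta=\Delta'=0$, and so $r=r'=0$. Hence $\A=\St(v,w,D)$ and $\B=\St(v,w,D')$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
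If $\A\B$ misses a large class $C$, then $(\A^{-1},\B)$ avoids $C$. Since $\beta(Z)\le(q-1)^2$ for every $Z$, Theorem \ref{thm:cross} gives
\[|\A||\B|\le(q-1)^2(|G|/M)^2=(|G|/N)^2.\]
For the last assertion, take $C$ to be the class of the companion matrix.
\end{proof}

We finish with the consequence for the colouring problem of \cite{bm}.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm:main}, the graph $\Cay(G,X\cup X^{-1})$ has fractional chromatic number $M/\alpha(Z)$. Its chromatic number lies between $N$ and $(2|Z|+1)N$, and so equals $N$ if $Z=\emptyset$.
\end{corollary}

\begin{proof}
The fractional chromatic number of a vertex-transitive graph is its order divided by its independence number. By Theorem \ref{thm:main}, this is $M/\alpha(Z)\ge N$.

The graph $\Cay(\F_q^\times,Z\cup Z^{-1})$ has degree at most $2|Z|$, so $\F_q^\times$ can be partitioned into at most $2|Z|+1$ sets $D_i$, each of them $Z$-free. Fix $v\ne0$, and choose one non-zero vector $w$ on each of the $N$ lines. The families $\St(v,w,D_i)$ then partition $G$ into independent sets.
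\end{proof}

\begin{thebibliography}{99}

\bibitem{bm} M. Bardestani and K. Mallahi-Karai, On the chromatic number of structured Cayley graphs, arXiv:1511.02427.

\bibitem{bf} M. Bj\"orklund and A. Fish, Characteristic polynomial patterns in difference sets of matrices, {\em Bull. London Math. Soc.} 48 (2016).

\bibitem{ellis1} D. Ellis, A proof of the Cameron--Ku conjecture, {\em J. London Math. Soc.} 85 (2012).

\bibitem{ellis2} D. Ellis, Forbidding just one intersection, for permutations, {\em J. Combin. Theory Ser. A} 126 (2014).

\bibitem{bonami} D. Ellis, G. Kindler and N. Lifshitz, An analogue of Bonami's lemma for functions on spaces of linear maps, and 2-2 games, {\em Proc. 55th ACM Symposium on Theory of Computing} (2023).

\bibitem{ekl} D. Ellis, G. Kindler and N. Lifshitz, Forbidden intersection problems for families of linear maps, {\em Discrete Analysis} (2023).

\bibitem{es} A. Ernst and K.-U. Schmidt, Intersection theorems for finite general linear groups, {\em Math. Proc. Cambridge Philos. Soc.} 175 (2023).

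\bibitem{evra} S. Evra, G. Kindler and N. Lifshitz, Polynomial Bogolyubov for special linear groups via tensor rank, preprint (2024).

\bibitem{gowers} W. T. Gowers, Quasirandom groups, {\em Combin. Probab. Comput.} 17 (2008).

\bibitem{glt} R. M. Guralnick, M. Larsen and P. H. Tiep, Character levels and character bounds for finite classical groups, {\em Invent. Math.} 235 (2024).

\bibitem{gt} R. M. Guralnick and P. H. Tiep, Low-dimensional representations of special linear groups in cross characteristics, {\em Proc. London Math. Soc.} 78 (1999).

\bibitem{kls} E. Kelman, N. Lindzey and O. Sheinfeld, Forbidden intersection theorems for matrix spaces, arXiv:2606.12380.

\bibitem{klw} C. Y. Ku, T. Lau and K. B. Wong, Largest independent sets of certain regular subgraphs of the derangement graph, {\em J. Algebraic Combin.} 44 (2016).

\bibitem{mst} K. Meagher, P. Spiga and P. H. Tiep, An Erd\H{o}s--Ko--Rado theorem for finite 2-transitive groups, {\em European J. Combin.} 55 (2016).

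\bibitem{spiga} P. Spiga, The Erd\H{o}s--Ko--Rado theorem for the derangement graph of the projective general linear group acting on the projective space, {\em J. Combin. Theory Ser. A} 166 (2019).

\bibitem{tz} P. H. Tiep and A. E. Zalesskii, Minimal characters of the finite classical groups, {\em Comm. Algebra} 24 (1996).

\end{thebibliography}

\end{document}
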